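\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of optimal Hamilton cycle packing in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof that if $np(1-p)\ge \log^8 n$, then with high probability $G\sim G_{n,p}$ contains $\lfloor\delta(G)/2\rfloor$ edge-disjoint Hamilton cycles and, when $\delta(G)$ is odd, a Hamilton path which is edge-disjoint from all of them. This implies the theorem of Knox, K\"uhn and Osthus on the packing conjecture of Frieze and Krivelevich.
\end{abstract}

\maketitle

\section{Introduction}

A Hamilton cycle uses two edges at each vertex, so a graph $G$ has at most $\lfloor\delta(G)/2\rfloor$ edge-disjoint Hamilton cycles. Following~\cite{KKO}, a graph $G$ on $n$ vertices is said to have \emph{property $\mathcal H$} if it attains this bound and, in the case that $\delta(G)$ is odd, the cycles can be chosen so that the remaining edges contain a matching of size $\lfloor n/2\rfloor$. Frieze and Krivelevich~\cite{FK08} conjectured that for every $p=p(n)$ the binomial random graph $G_{n,p}$ has this property \emph{whp}, that is, with probability tending to $1$ as $n\to\infty$. Most of the range of $p$ is covered by the following theorem.

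\begin{thm}[Knox, K\"uhn and Osthus~\cite{KKO}]\label{thm:KKO}
If $\log^{50}n/n\le p\le 1-n^{-1/4}\log^9 n$, then $G_{n,p}$ has property $\mathcal H$ whp.
\end{thm}

The proof in~\cite{KKO} is long. It combines Tutte's factor theorem, permanent estimates, rotations of bounded depth which avoid prescribed edges, and two nested iterations. Our purpose is to give a much simpler proof, which also yields a somewhat stronger statement.

\begin{thm}\label{thm:main}
Suppose that $np(1-p)\ge\log^8 n$ and let $G\sim G_{n,p}$. Then whp $G$ contains $\lfloor\delta(G)/2\rfloor$ edge-disjoint Hamilton cycles and, if $\delta(G)$ is odd, a Hamilton path which is edge-disjoint from these cycles.
\end{thm}

Since $p(1-p)\ge\min\{p,1-p\}/2$, and since alternate edges of a Hamilton path form a matching of size $\lfloor n/2\rfloor$, Theorem~\ref{thm:main} implies Theorem~\ref{thm:KKO}. We quote only three results without proof: Chernoff's inequality, K\H{o}nig's edge-colouring theorem and Walecki's decomposition of the complete graph.

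The packing problem for random graphs goes back to Bollob\'as and Frieze~\cite{BF}, who treated bounded minimum degree. Their result was extended to $p=(1+o(1))\log n/n$ in~\cite{FK08} and to $p\le 1.02\log n/n$ by Ben-Shimon, Krivelevich and Sudakov~\cite{BKS}. Krivelevich and Samotij~\cite{KS} found $\lfloor\delta(G)/2\rfloor$ cycles for $\log n/n\le p\le n^{-1+\eps}$, where $\eps$ is a small constant, and K\"uhn and Osthus~\cite{KO} did so for $p\ge 2/3$. Between these two ranges we know of no earlier proof other than that of~\cite{KKO}. Ferber and Mond~\cite{FM} proved an analogue for random digraphs.

Packings which cover almost all edges were obtained for random graphs in~\cite{FK05,KKOapprox}, for random digraphs in~\cite{FKL} and for sparse pseudorandom graphs in~\cite{DKLMPS}. For the dual problem of covering all edges by Hamilton cycles, see~\cite{DGMS,DK}. The main point of the present paper is that an approximate packing lemma with no useful error term already gives the exact result, provided that it allows a large part of the host graph to be arbitrary.

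\section{Outline of the proof and organisation of the paper}\label{sec:outline}

We call a pair of edge-disjoint random-like graphs $R$ and $B$, each of degree about $r$, an \emph{$r$-reservoir}. The central statement (Lemma~\ref{lem:pack}) implies the following.
\begin{itemize}
\item[($*$)] If $H$ is \emph{any} graph which is edge-disjoint from $R\cup B$ and has all degrees close to $4r$, then $H\cup R\cup B$ contains about $2r$ edge-disjoint Hamilton cycles.
\end{itemize}
To prove ($*$) we split most of $H$ into linear forests with few paths. Each forest is turned into a Hamilton cycle by rotations along edges of $R$, with $B$ supplying the edges which close paths into cycles. All pivots are taken from a small random vertex set, chosen afresh for each forest. This ensures that no vertex runs out of edges in $R$, however many rotations are performed.

The edges left over by ($*$) form a graph with all degrees close to $2r$. So this graph can play the role of $H$ for an $(r/2)$-reservoir, and nothing else needs to be known about it. The theorem now follows in three steps.
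\begin{itemize}
\item[(1)] Whp the vertex $x_0$ of minimum degree $\delta$ is unique, and all other degrees are at least $\delta+g$, where $g$ is a little smaller than $\sqrt{np(1-p)}$. We set aside a $(g/4)$-reservoir, apart from its edges at $x_0$, and delete further edges at random until all degrees are $\delta+o(g)$.
\item[(2)] We apply ($*$) repeatedly, with reservoirs whose degrees halve each time, until only $o(g)$ edges at $x_0$ are unused.
\item[(3)] We pair up these edges and extend each pair to a Hamilton cycle, using the reservoir from Step~1.
\end{itemize}

Several ingredients come from earlier work. The use of the degree gap to protect a final reservoir, and the idea of iterating with sparser and sparser reserved graphs, are from~\cite{KKO}. Systems of paths were used in place of $2$-factors in~\cite{KS,FKL}. Lemma~\ref{lem:forests} is a weak form of Alon's theorem on linear arboricity~\cite{Alon}, and its proof follows~\cite{FFJ} (see also~\cite{FKL}). In~\cite{DGMS}, linear forests are extended to Hamilton cycles through random vertex sets, though the cycles there need not be edge-disjoint. Rotations are due to P\'osa~\cite{Posa}, the union bound over sparse expanders is in the spirit of~\cite{BKS,LS}, and the temporary use of fake edges is a known device. What we add is the formulation and short proof of ($*$), and the resulting halving scheme. Unlike in~\cite{KKO}, leftover edges never have to be covered or made pseudorandom again.

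Section~\ref{sec:notation} fixes notation and Section~\ref{sec:random} collects the properties of random graphs that we need. Step~1 is carried out in Section~\ref{sec:regular}. We prove ($*$) in Sections~\ref{sec:forests} and~\ref{sec:merge}, and Section~\ref{sec:complete} contains Steps~2 and~3.

\section{Notation and tools}\label{sec:notation}

Unless stated otherwise, graphs have vertex set $V=[n]$ and are identified with their edge sets. We write $d_G(v,U)$ for the number of neighbours of $v$ in $U$, and $e_G(U)$ for the number of edges inside $U$. A \emph{linear forest} is a graph whose components are paths, possibly with only one vertex. The number of components of a linear forest $F$ is
\[
c(F)=n-|F|=\frac12\sum_{v\in V}(2-d_F(v)).
\]
Logarithms are natural and $n$ is always sufficiently large. All $O(\cdot)$ and $o(\cdot)$ terms are uniform over the vertices and indices involved.

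Let $X$ be a sum of independent indicator variables and let $\mu\ge\Ex X$. Chernoff's inequality (see~\cite[Theorems 2.1 and 2.8]{JLR}) gives, for all $a>0$,
\begin{equation}\label{eq:chernoff}
\Prob\big[|X-\Ex X|\ge a\big]\le 2\exp\left(-\frac{a^2}{2\mu+a}\right).
\end{equation}
In particular, if $\mu\ge\log^2 n$, then
\begin{equation}\label{eq:conc}
\Prob\big[|X-\Ex X|\ge 3\sqrt{\mu\log n}\big]\le n^{-4}.
\end{equation}
K\H{o}nig's theorem states that a bipartite graph of maximum degree at most $\Delta$ decomposes into $\Delta$ matchings. Walecki's theorem (see~\cite{Alspach}) states that for even $t$ the complete graph $K_t$ decomposes into $t/2$ Hamilton paths.

Throughout, $p$ is as in Theorem~\ref{thm:main}. We put $\alpha=10^{-5}$, $\beta=\alpha^2/4$ and
\[
\sigma=\sqrt{np(1-p)},\qquad D=5\sigma\sqrt{\log n},\qquad
g=\left\lfloor\frac{\sigma}{\log^{3/4}n}\right\rfloor,\qquad s=\sqrt{\sigma}\log n .
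\]
Here $D$ will bound the deviation of the degrees from $np$, and Step~2 will end when the degree of the reservoir is about $s$. Since $\sigma\ge\log^4 n$, we have
\begin{equation}\label{eq:param}
\log^3 n\le s=o(g),\qquad g\le\sqrt{np},\qquad D=o(\sigma^2),\qquad \sqrt{D\log n}=o(s).
\end{equation}

\section{Degrees and reservoirs}\label{sec:random}

The gap in the following lemma is a special case of~\cite[Theorem 3.15]{Bollobas}. We give a direct proof.

\begin{lemma}\label{lem:gap}
Whp $G\sim G_{n,p}$ has the following properties.
\begin{itemize}
\item[\rm (i)] Every vertex $v$ satisfies $|d_G(v)-np|\le D$.
\item[\rm (ii)] There is a vertex $x_0$ such that $d_G(v)\ge d_G(x_0)+g$ for all $v\ne x_0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply \eqref{eq:conc} with $\mu=2\sigma^2$ to the degrees of $G$ if $p\le 1/2$, and to those of its complement otherwise.

For (ii), let $b(i)=\Prob[\mathrm{Bin}(n-1,p)=i]$. If $np-2D\le i\le n-1$, then
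\[
\frac{b(i-1)}{b(i)}=1-\frac{np-i}{(n-i)p}\ge 1-\frac{2D}{\sigma^2},
\]
because $(n-i)p\ge\sigma^2$ whenever $i\le np$. As $\sigma^2/(4D)\le D$, it follows that
\begin{equation}\label{eq:shift}
b(i-h)\ge b(i)/2\qquad\text{for all integers $i\ge np-D$ and $0\le h\le\sigma^2/(4D)$.}
\end{equation}
Put $w=g+2$ and $J=\lfloor\sigma^2/(4Dw)\rfloor$, and note that $J\to\infty$. Let $E_{v,j}$ be the event that
\[
jw\le\delta(G-v)+1-d_G(v)<(j+1)w.
\]
If (ii) fails and $v$ has minimum degree, then $d_G(v)-1\le\delta(G-v)\le d_G(v)+g$, so $E_{v,0}$ holds. If $E_{v,j}$ holds for some $j\ge1$, then $v$ is the unique vertex of minimum degree. So the events $E_{v,j}$ with $v\in V$ and $j\ge 1$ are pairwise disjoint.

Now $d_G(v)$ is independent of $G-v$. Conditioning on $G-v$ and applying \eqref{eq:shift} with $h=jw$ gives
\[
\Prob\big[E_{v,0}\text{ and }d_G(v)\ge np-D\big]\le 2\,\Prob[E_{v,j}]\qquad(1\le j\le J).
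\]
Summing over $v$ and $j$, we see that the probability that (i) holds but (ii) fails is at most $2/J=o(1)$.
\end{proof}

To define reservoirs we need rotations with prescribed pivots. Let $\ell=\lceil 8\log n\rceil$. A \emph{pivot system} is a family $A=(A_v)_{v\in V}$ of sets $A_v\subseteq V\setminus\{v\}$, each of size at most $\ell$, such that
\begin{equation}\label{eq:expand}
\Big|\bigcup_{v\in S}A_v\Big|>3|S|\qquad\text{whenever }1\le|S|\le\alpha n.
\end{equation}
Let $P=v_1\dots v_n$ be a Hamilton path of $K_n$ and suppose that $v_i\in A_{v_n}$. The \emph{$A$-rotation} at $v_n$ with \emph{pivot} $v_i$ replaces the edge $v_iv_{i+1}$ by $v_iv_n$. It produces a Hamilton path from $v_1$ to $v_{i+1}$. (If $i=n-1$, it does nothing.) Rotations at $v_1$ are defined symmetrically. A pair $xy$ is a \emph{booster} for $(P,A)$ if some sequence of $A$-rotations turns $P$ into a path with endpoints $x$ and $y$. The next lemma is a version of P\'osa's lemma~\cite{Posa}.

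\begin{lemma}\label{lem:posa}
If $P$ is a Hamilton path of $K_n$ and $A$ is a pivot system, then there are at least $\alpha^2n^2/2$ boosters for $(P,A)$.
\end{lemma}

\begin{proof}
Consider all paths obtained from $P$ by sequences of $A$-rotations at the last vertex, including $P$ itself. Let $S$ be the set of their last vertices. We claim that if $v\in S$ and $u\in A_v$, then $u$ or one of its neighbours on $P$ lies in $S$.

Suppose not, and let $Q$ be one of these paths which ends in $v$. Every edge deleted by a rotation has an endpoint in $S$, so $Q$ contains all edges of $P$ at $u$. Moreover $P$ and $Q$ have the same first vertex, and $u$ is the last vertex of neither. So $u$ has the same neighbours on $Q$ as on $P$. Rotating $Q$ with pivot $u$ shows that one of them lies in $S$, a contradiction.

Thus $|\bigcup_{v\in S}A_v|\le3|S|$, and so $|S|>\alpha n$ by \eqref{eq:expand}. For each $v\in S$, apply the same argument to the reverse of a path ending in $v$. This shows that $v$ lies in more than $\alpha n$ boosters.
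\end{proof}

\begin{defin}
A pair $(R,B)$ of edge-disjoint graphs is an \emph{$r$-reservoir} if the following conditions hold.
\begin{itemize}
\item[\rm (R1)] All degrees of $R$ and of $B$ differ from $r$ by at most $4\sqrt{r\log n}$.
\item[\rm (R2)] $e_R(W)\le4\alpha r|W|$ for every $W\subseteq V$ with $|W|\le4\alpha n$.
\item[\rm (R3)] For every Hamilton path $P$ of $K_n$ and every pivot system $A$, at least $\beta rn$ edges of $B$ are boosters for $(P,A)$.
\end{itemize}
\end{defin}

\begin{lemma}\label{lem:reservoir}
Let $r\ge\log^3n$, and let $R$ and $B$ be edge-disjoint random graphs, each distributed as $G_{n,r/n}$. Then $(R,B)$ is an $r$-reservoir with probability $1-O(1/n)$.
\end{lemma}

\begin{proof}
Condition (R1) follows from \eqref{eq:conc}. If $1\le|W|\le4\alpha n$, then $e_R(W)$ has mean at most $2\alpha r|W|$. So by \eqref{eq:chernoff}, the set $W$ violates (R2) with probability at most $2e^{-2\alpha r|W|/3}\le n^{-3|W|}$, and we can take a union bound over all $W$.

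For fixed $P$ and $A$, the number of boosters in $B$ is binomial, with mean at least $2\beta rn$ by Lemma~\ref{lem:posa}. By \eqref{eq:chernoff} it is smaller than $\beta rn$ with probability at most $2e^{-\beta rn/5}$. There are at most $n^{n+\ell n}=e^{O(n\log^2n)}$ choices for $P$ and $A$, so (R3) also follows from a union bound.
\end{proof}

\section{Constructing an almost regular spanning subgraph}\label{sec:regular}

We now specify the degrees of the reservoirs. Let
\[
r_0=g/4\qquad\text{and}\qquad r_j=np/2^{j+2}\quad\text{for }1\le j\le m,
\]
where $m$ is chosen so that $s\le r_m<2s$. By \eqref{eq:param} we have $1\le m=O(\log n)$, and $r_j\ge\log^3n$ for all $0\le j\le m$.

\begin{lemma}\label{lem:setup}
Whp $G\sim G_{n,p}$ has a vertex $x_0$ of minimum degree $\delta=(1+o(1))np$, pairwise edge-disjoint subgraphs $R_0,B_0,\dots,R_m,B_m$ and a subgraph $G^*$ such that
\begin{itemize}
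\item[\rm (i)] $(R_j,B_j)$ is an $r_j$-reservoir for each $0\le j\le m$,
\item[\rm (ii)] $R_j\cup B_j\subseteq G^*$ for each $1\le j\le m$,
\item[\rm (iii)] every edge of $G^*\cap(R_0\cup B_0)$ is incident to $x_0$, and
\item[\rm (iv)] all degrees of $G^*$ are $\delta+o(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Partition the edges of $G$ into graphs $R_0,B_0,\dots,R_m,B_m,G'$ by assigning them independently: an edge goes to each of $R_j$ and $B_j$ with probability $r_j/(np)$, and to $G'$ with the remaining probability. Then $R_j,B_j\sim G_{n,r_j/n}$ and $G'\sim G_{n,p'}$, where $p'=(1/2+o(1))p$. Whp (i) holds by Lemma~\ref{lem:reservoir}, and $G$ has the properties in Lemma~\ref{lem:gap}.

We claim that whp, for every vertex $v$, the set $N=N_{G'}(v)$ satisfies
\begin{equation}\label{eq:average}
|N|=np'+O(\sqrt{np\log n})\quad\text{and}\quad\frac1{|N|}\sum_{u\in N}d_G(u)=np+O(\sqrt{\log n}).
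\end{equation}
The first estimate follows from \eqref{eq:conc}. For the second, expose the edges at $v$ and their assignments. Then
\[
\sum_{u\in N}d_G(u)=|N|+2e_G(N)+Y,
\]
where $Y$ counts the edges between $N$ and $V\setminus(N\cup\{v\})$. This sum has conditional mean $|N|(1+(n-2)p)$. Apply \eqref{eq:conc} with $\mu=|N|np=O(|N|^2)$ to the binomial variables $e_G(N)$ and $Y$. A union bound over $v$ proves the claim.

Fix an outcome with all of these properties. Put $f(x_0)=0$, and for $v\ne x_0$ put $f(v)=d_G(v)-\delta-g/2$, so that $g/2\le f(v)\le2D$. We will find a subgraph $L\subseteq G'$ whose degrees are close to $f$.

Let $\phi=np-\delta-g/2$. By \eqref{eq:average}, the average of $f$ over any set $N=N_{G'}(v)$ is $\phi+O(\sqrt{\log n})$. (The special value at $x_0$ changes this average by at most $g/|N|\le1$.) This average is also at least $(1-o(1))g/2$, so $\phi\ge g/3$. Using \eqref{eq:average} and $g\le\sqrt{np}$, we obtain
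\[
\sum_{u\in N_{G'}(v)}f(u)=\big(1+O(\sqrt{\log n}/g)\big)\,\phi np'.
\]
Include each edge $uv$ of $G'$ in $L$ independently with probability
\[
\frac{f(u)f(v)}{\phi np'}=O\left(\frac{D^2}{gnp}\right)=O\left(\frac{\log n}{g}\right)=o(1).
\]
Then $\Ex\, d_L(v)=f(v)+O(D\sqrt{\log n}/g)=f(v)+O(\log^{7/4}n)$. By \eqref{eq:conc} with $\mu=3D$ and by \eqref{eq:param}, we can choose $L$ so that $d_L(v)=f(v)+o(s)$ for every $v$.

Obtain $G^*$ from $G$ by deleting $L$ and all those edges of $R_0\cup B_0$ which are not incident to $x_0$. Then (ii) and (iii) hold, and $x_0$ loses no edges. By (R1), any other vertex $v$ loses
\[
f(v)+o(s)+2r_0+O(\sqrt{r_0\log n})=d_G(v)-\delta+o(s)
\]
edges, which proves (iv).
\end{proof}

\section{Splitting into linear forests}\label{sec:forests}

The next lemma applies to every almost regular graph of sufficiently large degree. This is why we will not need to keep track of the structure of leftover graphs.

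\begin{lemma}\label{lem:forests}
Let $\eps>0$ be a constant, let $k\ge\log^3n$ be an integer, and let $H$ be a graph all of whose degrees are $(2+o(1))k$. Then $H$ contains edge-disjoint spanning linear forests $F_1,\dots,F_k$ such that
\begin{equation}\label{eq:deficit}
\sum_{i=1}^k(2-d_{F_i}(v))\le\eps k\qquad\text{for every }v\in V.
\end{equation}
\end{lemma}

\begin{proof}
Fix an even integer $t\ge3/\eps$. By \eqref{eq:conc}, a random partition $V_1,\dots,V_t$ of $V$ whp has the property that every vertex has $(2+o(1))k/t$ neighbours in each class. Fix such a partition, and let $\Delta=(2+o(1))k/t$ be an integer which is at least as large as $2k/t$ and all of these numbers. By K\H{o}nig's theorem, for each pair $\{a,b\}\subseteq[t]$ the edges of $H$ between $V_a$ and $V_b$ decompose into matchings $M_{ab}^1,\dots,M_{ab}^\Delta$.

Decompose $K_t$ into $t/2$ Hamilton paths. For each of these paths $Q$ and each $h\in[\Delta]$, the graph $\bigcup_{ab\in Q}M_{ab}^h$ is a linear forest. This gives $t\Delta/2\ge k$ edge-disjoint linear forests, which cover all edges of $H$ between different classes. Keep $k$ of them, so that $o(k)$ are discarded. Every vertex has degree at least $(2-2/t-o(1))k$ in the union of those we keep, which implies \eqref{eq:deficit}.
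\end{proof}

\section{Merging paths}\label{sec:merge}

We first show how a partly used reservoir turns a single linear forest into a Hamilton cycle. The forest need not be disjoint from the reservoir.

\begin{lemma}\label{lem:extend}
Let $(R,B)$ be an $r$-reservoir. Suppose that $R'\subseteq R$, $B'\subseteq B$ and $U\subseteq V$ satisfy
\[
d_{R'}(v,U)\ge r/1000\ \text{ for all }v\in V\qquad\text{and}\qquad|B\setminus B'|<\beta rn.
\]
Then for every linear forest $F\subseteq K_n$ there are a set $B''\subseteq B'$ of at most $c(F)$ edges and a Hamilton cycle $C\subseteq F\cup R'\cup B''$ which contains every edge of $F$ with no endpoint in $U$.
\end{lemma}

\begin{proof}
We begin by finding a pivot system $A$ with $A_v\subseteq N_{R'}(v)\cap U$ for all $v$. Let $A_v$ be the set of outcomes of $\ell$ uniform samples from $N_{R'}(v)\cap U$, all samples being independent. Consider sets $S,T\subseteq V$ with $|S|=h$ and $|T|=3h$, where $1\le h\le\alpha n$. Let $\theta_v$ be the probability that a given sample for $v$ lies in $T$. By (R2),
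\[
\sum_{v\in S}\theta_v\le\frac{1000}{r}\cdot2e_R(S\cup T)\le32000\alpha h\le h/2.
\]
So by the AM--GM inequality, the probability that $A_v\subseteq T$ for all $v\in S$ is $\prod_{v\in S}\theta_v^\ell\le2^{-\ell h}\le n^{-5h}$. Hence \eqref{eq:expand} fails with probability at most $\sum_{h\ge1}n^{4h}n^{-5h}<1$, and the required $A$ exists.

Start with $B''=\emptyset$ and with any Hamilton cycle $C$ of $K_n$ containing $F$. Call an edge of $C$ \emph{fake} if it is not in $F\cup R'\cup B''$. Initially there are at most $c(F)$ fake edges. As long as there is one, delete it from $C$ to obtain a Hamilton path $P$. By (R3), some edge $xy\in B'$ is a booster for $(P,A)$. Perform $A$-rotations to turn $P$ into a path from $x$ to $y$, close this path with $xy$ to obtain the new cycle $C$, and add $xy$ to $B''$.

Every edge added by a rotation lies in $R'$. So the number of fake edges decreases at each step, and none remain after at most $c(F)$ steps. Every deleted edge is either fake or incident to a pivot, and all pivots lie in $U$. So no edge of $F$ which avoids $U$ is ever deleted.
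\end{proof}

We can now prove statement ($*$) from Section~\ref{sec:outline}.

\begin{lemma}\label{lem:pack}
Let $(R,B)$ be an $r$-reservoir with $r\ge\log^3n$, and let $k$ be an integer with $r\le k\le3r$. Suppose that $H$ is edge-disjoint from $R\cup B$ and that all of its degrees are $(2+o(1))k$. Then $H\cup R\cup B$ contains $k$ edge-disjoint Hamilton cycles.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:forests} with $\eps=\beta/2$ to obtain $F_1,\dots,F_k$. Summing \eqref{eq:deficit} over all vertices gives
\begin{equation}\label{eq:components}
\sum_{i=1}^kc(F_i)\le\eps kn/2<\beta rn.
\end{equation}
Let $U_1,\dots,U_k$ be independent random sets, each containing every vertex independently with probability $1/100$. We construct Hamilton cycles $C_1,\dots,C_k$ in turn. At step $i$, let $R^i$ and $B^i$ consist of the edges of $R$ and $B$ which do not lie in $C_1,\dots,C_{i-1}$. If
\begin{equation}\label{eq:continue}
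d_{R^i}(v,U_i)\ge r/1000\qquad\text{for all }v\in V,
\end{equation}
let $C_i$ be the first cycle (in some fixed order) which satisfies the conclusion of Lemma~\ref{lem:extend} for $R^i$, $B^i$, $U_i$ and $F_i$. Otherwise we stop. The lemma applies because each earlier cycle $C_j$ has at most $c(F_j)$ edges in $B$, so that $|B\setminus B^i|<\beta rn$ by \eqref{eq:components}. The cycles are edge-disjoint, so it remains to show that with positive probability we never stop.

Call $v$ \emph{active} at step $i$ if $d_{F_i}(v)<2$, or if $U_i$ contains $v$ or a neighbour of $v$ in $F_i$. For fixed $v$ these $k$ events are independent, and by \eqref{eq:deficit} the expected number of them which occur is at most $(\eps+3/100)k\le r/10$. So \eqref{eq:conc} shows that the following holds with probability at least $1-n^{-3}$.
\begin{itemize}
\item[(a)] Every vertex is active at no more than $r/5$ steps.
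\end{itemize}
Next, condition on any outcome of $U_1,\dots,U_{i-1}$ for which step $i$ is reached and $\delta(R^i)\ge r/2$. Then each $d_{R^i}(v,U_i)$ is binomial with mean at least $r/200$. So by \eqref{eq:conc}, the conditional probability that \eqref{eq:continue} fails is at most $n^{-3}$. Since $k\le n$, the following holds with probability at least $1-n^{-2}$.
\begin{itemize}
\item[(b)] We do not stop at any step $i$ with $\delta(R^i)\ge r/2$.
\end{itemize}
Fix an outcome satisfying (a) and (b). If $v$ is not active at step $j$, then $F_j$ has two edges at $v$ and both avoid $U_j$. These edges lie in $C_j$, so $C_j$ uses no edge of $R$ at $v$. Thus (a) and (R1) imply that $\delta(R^i)\ge(1-o(1))r-2r/5\ge r/2$ at every step $i$ that we reach. By (b), we never stop.
\end{proof}

\section{Completing the proof}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ is as in Lemma~\ref{lem:setup}. Let $N_0=0$, and for $1\le j\le m$ let
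\[
N_j=\big\lfloor\delta/2-(r_j+\dots+r_m)\big\rfloor\qquad\text{and}\qquad k_j=N_j-N_{j-1}.
\]
Then $k_j=(2+o(1))r_j$ for each $j$. Indeed, for $j\ge2$ we have $|k_j-r_{j-1}|\le1$. For $j=1$ we use that $\delta/2=(4+o(1))r_1$ and $r_1+\dots+r_m=2r_1-r_m=(2-o(1))r_1$.

\medskip
\noindent\textbf{Claim.} \emph{For each $0\le j\le m$, the graph $G^*$ contains $N_j$ edge-disjoint Hamilton cycles which use no edge of $\bigcup_{j<i\le m}(R_i\cup B_i)$.}
\medskip

This is trivial for $j=0$. Let $j\ge1$ and suppose that we have $N_{j-1}$ cycles as in the claim. Obtain $H$ from $G^*$ by deleting these cycles and all the graphs $R_i\cup B_i$ with $j\le i\le m$. By (R1) and Lemma~\ref{lem:setup}(ii) and (iv), every vertex $v$ satisfies
\[
d_H(v)=\delta+o(s)-2N_{j-1}-\sum_{i=j}^m\Big(2r_i+O(\sqrt{r_i\log n})\Big)=2k_j+o(r_j).
\]
Here we use that the $r_i$ decrease geometrically and that $r_j\ge s\ge\log^3n$. So Lemma~\ref{lem:pack} provides $k_j$ further cycles in $H\cup R_j\cup B_j$, which proves the claim.

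\medskip
Take the $N_m$ cycles given by the claim for $j=m$. The number of edges of $G$ at $x_0$ which they do not cover is
\[
\delta-2N_m\le2r_m+2=o(r_0).
\]
Group these edges into pairs $\{yx_0,x_0z\}$, with one edge left over if $\delta$ is odd. We deal with the pairs one at a time. Given a pair, let $F$ be the linear forest whose only edges are $yx_0$ and $x_0z$, and let $U=V\setminus\{y,x_0,z\}$. Obtain $R'$ and $B'$ from $R_0$ and $B_0$ by deleting all edges which avoid $x_0$ and lie in a cycle found so far.

By Lemma~\ref{lem:setup}(iii), the first $N_m$ cycles cause no deletions. There are $o(r_0)$ later cycles, so $d_{R'}(v,U)\ge(1-o(1))r_0$ for all $v$, and $|B_0\setminus B'|=o(r_0n)$. Hence Lemma~\ref{lem:extend} gives a Hamilton cycle which contains the path $yx_0z$. Its other edges lie in $R'\cup B'$ and avoid $x_0$, so it is a cycle of $G$ which is edge-disjoint from all previous ones. Once all pairs have been dealt with, we have $\lfloor\delta/2\rfloor$ edge-disjoint Hamilton cycles.

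Finally, suppose that $\delta$ is odd and let $yx_0$ be the edge left over. Choose any $z\notin\{y,x_0\}$ and repeat the above step once more. (Lemma~\ref{lem:extend} does not require $x_0z$ to be an edge of $G$.) Deleting $x_0z$ from the resulting cycle leaves a Hamilton path of $G$ which is edge-disjoint from all $\lfloor\delta/2\rfloor$ cycles.
\end{proof}

Note that the Hamilton path starts at $x_0$. So the matching in property $\mathcal H$ can be chosen to cover the vertex of minimum degree, as in~\cite{KKO}.

\end{document}
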